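\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}(i\beta;\mathbf{A})}
\newcommand{\Os}{{\Omega_s}}
\newcommand{\Of}{{\Omega_f}}
\newcommand{\dn}{\partial_n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

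\title{Sharp Rational Decay Rates for a Multilayered Heat-Wave-Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multilayered fluid-structure model of Avalos, Geredeli and Muha, in which a heat equation and a ``thick'' wave equation interact through a ``thin'' wave equation on their common boundary. When the structure is a convex polyhedron, this system is known to be strongly stable, and its classical solutions are known to decay in the energy norm like $t^{-2/11}$.

Our first decay result is the rate $t^{-2/3}$. It holds for every Lipschitz interface, in every dimension $d\ge2$, and without convexity. Our second is the rate $t^{-1}$, for convex polyhedra in which no line meets two faces at right angles; every tetrahedron is an example. Both rates are optimal: $t^{-2/3}$ is the exact rate for right prisms and for balls, and no geometry admits a rate faster than $t^{-1}$. The main tool is an observability inequality on Lipschitz domains which involves only the low tangential frequencies of the normal derivative.
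\vskip.3cm
\noindent\textbf{Key terms:} Fluid-structure interaction, heat-wave system, rational decay, resolvent estimate, Lipschitz domain
\end{abstract}

\section{Introduction}

\subsection{Motivation and Literature}

Arterial walls consist of several layers with different mechanical properties. This led Muha and \v{C}ani\'c \cite{MC} to a fluid-structure interaction (FSI) problem in which a thin elastic layer with mass separates the fluid from a thick elastic body. Avalos, Geredeli and Muha \cite{AGM} introduced a linear version, with a heat equation for the fluid and wave equations for the two layers. Only the heat component dissipates energy. The question addressed here is how fast this dissipation brings the whole system to rest.

For a convex polyhedral structure in $\R^3$, it is proved in \cite{AGM} that the system generates a contraction semigroup $e^{\A t}$, that $\A$ has no spectrum on the imaginary axis, and hence that all finite energy solutions tend to zero. Strong stability was later studied for multilayered Lam\'e-heat and structure-Stokes systems in \cite{AG,G}. The work closest to ours is the sequel \cite{AGM2}, which proves, again for convex polyhedra, that
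\begin{equation}\label{old}
\|e^{\A t}\Phi_0\|_\HH\le Ct^{-2/11}\|\Phi_0\|_{D(\A)} .
\end{equation}
This corresponds to resolvent growth of order $|\beta|^{11/2}$ on the imaginary axis. As far as we know, \eqref{old} is the best rate in the literature for this system.

Much more is known when there is no thin layer. Rational decay for the classical heat-wave system was developed in \cite{RZZ,ZZ,Duy,AT}, and the rate $o(t^{-1})$ was reached in \cite{ALT} by microlocal methods. See \cite{BPS} for rectangles and \cite{Hey} for variable heat coefficients. Such rates also quantify the loss of derivatives in the associated time-periodic problem \cite{GMW}.

\subsection{PDE Model}

Let $d\ge2$, and let $\Omega$ and $\Os$ be bounded Lipschitz domains in $\R^d$ with $\overline{\Os}\subset\Omega$. We assume that the fluid domain $\Of=\Omega\setminus\overline{\Os}$ is connected. Put $\Gamma=\partial\Os$ and $\Gamma_f=\partial\Omega$, and let $n$ be the unit normal on $\Gamma$ which points out of $\Os$. (The normal used in \cite{AGM} is $\nu=-n$.) For $t>0$ the system reads
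\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
u_t-\Delta u=0&\text{in }\Of,\qquad u|_{\Gamma_f}=0,\\
h_{tt}-\Delta_\Gamma h+h=\dn u-\dn w&\text{on }\Gamma,\\
w_{tt}-\Delta w=0&\text{in }\Os,\\
w_t=h_t=u&\text{on }\Gamma,
\end{array}\right.
\end{equation}
with $[u,h,h_t,w,w_t](0)=\Phi_0$. The operator $L=I-\Delta_\Gamma:H^1(\Gamma)\to H^{-1}(\Gamma)$ is defined by
\[
\langle L\psi,\varphi\rangle=\int_\Gamma\big(\nabla_\Gamma\psi\cdot\nabla_\Gamma\overline\varphi+\psi\overline\varphi\big)\,d\Gamma .
\]
On a polyhedron, $H^1(\Gamma)$ consists of the functions which are $H^1$ on each face and whose traces agree on the edges. Thus $L$ expresses in weak form the edge conditions of \cite{AGM}, namely continuity of the displacement and balance of the forces. The finite energy space is
\begin{align*}
\HH=\big\{[u_0,h_0,h_1,w_0,w_1]\in{}& L^2(\Of)\times H^1(\Gamma)\times L^2(\Gamma)\times H^1(\Os)\times L^2(\Os):\\
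& w_0|_\Gamma=h_0\big\},
\end{align*}
with the Hilbert norm
\[
\|\Phi\|_\HH^2=\|u_0\|_\Of^2+\langle Lh_0,h_0\rangle+\|h_1\|_\Gamma^2+\|\nabla w_0\|_\Os^2+\|w_1\|_\Os^2 .
\]

\subsection{Novelty and Challenges}

We lower the resolvent exponent from $11/2$ to $3/2$, remove all assumptions on the interface except Lipschitz regularity, and show that $3/2$ is optimal already for a cube. We also show that the exact exponent depends on the shape of the polyhedron: for a tetrahedron it is $1$.

The general plan is that of \cite{AGM,AGM2}. One passes to the frequency domain, subtracts from the thick wave a lifting of its boundary values, and applies Rellich identities to the remainder $z$. This bounds the energy by the $L^2(\Gamma)$ norm of $\dn z$. The difficulty is that the thin wave equation expresses $\dn z$ through two tangential derivatives of $h$, while the dissipation controls only half a derivative. In \cite{AGM2} this gap is bridged by $H^2$ regularity and interpolation, which requires convexity and costs several powers of the time frequency $\beta$.

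We show instead that the tangential frequencies of $\dn z$ above $\beta^\theta$ can be discarded, for any $\theta>1$ (Proposition \ref{obs}). No microlocal calculus is available on a Lipschitz surface. The proof therefore uses unique continuation on balls smaller than a wavelength, iterated over about $\log\beta$ scales. The scheme of a compactness lemma followed by an iteration over scales is borrowed from elliptic regularity theory.

The remaining loss comes from very low tangential frequencies, that is, from waves which strike $\Gamma$ almost perpendicularly. On a convex polyhedron we use semiclassical measures \cite{GL,Zw} to show that such waves alone cannot carry the energy, unless they can bounce between two parallel faces. Here the edges need care. We handle them with a boundary layer estimate, similar to one of Hassell and Tao \cite{HT} for eigenfunctions on smooth manifolds.

\subsection{Notation}

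All spaces are complex. We write $\|\cdot\|_O$ and $(\cdot,\cdot)_O$ for the norm and inner product of $L^2(O)$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Gamma)$ and the dualities which extend it. Also, $\mathcal R(\lambda;\A)=(\lambda I-\A)^{-1}$. The constants $C,c>0$ may depend on the geometry, but never on $\beta$ or on the functions being estimated.

The operator $L$ is self-adjoint in $L^2(\Gamma)$, with compact resolvent and $L\ge I$. For $|s|\le1$, the quantity $\|\psi\|_{s,\Gamma}=\|L^{s/2}\psi\|_\Gamma$ is an equivalent norm on $H^s(\Gamma)$, by interpolation and duality. We denote by $\Pi_N$ the spectral projection of $L^{1/2}$ onto $[0,N]$; it extends to $H^{-1}(\Gamma)$. For $\beta\ge1$ we put
\[
|v|_\beta=\|\nabla v\|_\Os+\beta\|v\|_\Os,\qquad
[\psi]_\beta=\|\psi\|_{1/2,\Gamma}+\beta^{1/4}\|\psi\|_\Gamma .
\]

Let $O$ be a bounded Lipschitz domain and $O_r=\{x\in O:\dist(x,\partial O)<r\}$. Integration along the vertical lines of the boundary charts gives three standard inequalities, for $v\in H^1(O)$ and small $r$:
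\begin{align}
\|v\|_{O_r}^2&\le C\big(r\|v\|_{\partial O}^2+r^2\|\nabla v\|_O^2\big),\label{c1}\\
\|v\|_O^2&\le C\big(\|v\|_{O\setminus O_r}^2+r^2\|\nabla v\|_O^2\big),\label{c2}\\
\|v\|_{\partial O}^2&\le C\|v\|_O\|v\|_{H^1(O)} .\label{c3}
\end{align}

\section{Main Results}

\subsection{The Generator and its Decay Rates}

System \eqref{pde} takes the form $\Phi'=\A\Phi$, $\Phi(0)=\Phi_0$, where
\[
\A[u_0,h_0,h_1,w_0,w_1]=[\Delta u_0,\ h_1,\ -Lh_0+\dn u_0-\dn w_0,\ w_1,\ \Delta w_0].
\]
The domain $D(\A)$ consists of the elements of $\HH$ which satisfy:
\begin{description}
\item[(A.i)] $u_0\in H^1(\Of)$, $h_1\in H^1(\Gamma)$ and $w_1\in H^1(\Os)$;
\item[(A.ii)] $\Delta u_0\in L^2(\Of)$, $\Delta w_0\in L^2(\Os)$, and $-Lh_0+\dn u_0-\dn w_0$, computed in $H^{-1}(\Gamma)$, belongs to $L^2(\Gamma)$;
\item[(A.iii)] $u_0|_{\Gamma_f}=0$ and $u_0|_\Gamma=h_1=w_1|_\Gamma$.
\end{description}
For a convex polyhedron in $\R^3$ this is the generator of \cite{AGM}; see Section \ref{sec:well}. We begin by extending the two theorems of that paper to the present geometry.

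\begin{theorem}\label{well}
The operator $\A$ generates a $C_0$-semigroup of contractions on $\HH$, and $\sigma(\A)\cap i\R=\emptyset$. In particular, the semigroup is strongly stable.
\end{theorem}

Our main result gives a rate, with no further assumption on $\Gamma$.

\begin{theorem}\label{main}
There is a constant $C$ such that $\|\Res\|\le C(1+|\beta|)^{3/2}$ for all $\beta\in\R$. Consequently,
\[
\|e^{\A t}\Phi_0\|_\HH\le C(1+t)^{-2/3}\|\Phi_0\|_{D(\A)}\qquad\text{for }t\ge0,\ \Phi_0\in D(\A),
\]
and each such solution is $o(t^{-2/3})$ in $\HH$.
\end{theorem}

For the next result, let $\Os$ be a convex polyhedron with open $(d-1)$-dimensional faces $\Gamma_1,\dots,\Gamma_K$. We consider the condition
\begin{description}
\item[(G)] There is no straight line which is perpendicular to two distinct faces $\Gamma_j$, $\Gamma_l$ and meets both $\overline{\Gamma_j}$ and $\overline{\Gamma_l}$.
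\end{description}
It holds whenever no two faces are parallel, and so for all simplices and all pyramids.

\begin{theorem}\label{poly}
Let $\Os$ be a convex polyhedron which satisfies {\rm(G)}. Then $\|\Res\|\le C(1+|\beta|)$ for all $\beta\in\R$. Consequently,
\[
\|e^{\A t}\Phi_0\|_\HH\le C(1+t)^{-1}\|\Phi_0\|_{D(\A)}\qquad\text{for }t\ge0,\ \Phi_0\in D(\A),
\]
and each such solution is $o(t^{-1})$ in $\HH$.
\end{theorem}

Our last result shows that neither rate can be improved.

\begin{theorem}\label{opt}
{\rm(i)} For every geometry as in Section 1.2, there is $c>0$ such that $\|e^{\A t}\A^{-1}\|\ge ct^{-1}$ for all large $t$.

{\rm(ii)} Let $\Os$ be a ball, or a right prism $\omega\times(-\ell,\ell)$ over a bounded Lipschitz domain $\omega\subset\R^{d-1}$. Then there is $c>0$ such that $\|e^{\A t}\A^{-1}\|\ge ct^{-2/3}$ for all large $t$.
\end{theorem}

\begin{remark}
Thus, within the class of geometries of \cite{AGM,AGM2}, the norm $\|e^{\A t}\A^{-1}\|$ is comparable to $t^{-2/3}$ for a cube and to $t^{-1}$ for a tetrahedron, whatever the outer boundary $\Gamma_f$. The corresponding rates for the energy are $t^{-4/3}$ and $t^{-2}$.
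\end{remark}

\begin{remark}
For the geometries covered by neither Theorem \ref{poly} nor Theorem \ref{opt}(ii), such as the regular octahedron, we obtain $ct^{-1}\le\|e^{\A t}\A^{-1}\|\le Ct^{-2/3}$ for large $t$. We do not determine the exact rate in those cases.
\end{remark}

\section{Wellposedness and Spectrum--\textit{Proof of Theorem \ref{well}}}\label{sec:well}

We use the variational formulation of \cite{AGM}. Set
\begin{gather*}
\V=\{v\in H^1(\Os):v|_\Gamma\in H^1(\Gamma)\},\qquad
a(v,\varphi)=(\nabla v,\nabla\varphi)_\Os+\langle Lv|_\Gamma,\varphi|_\Gamma\rangle,\\
\W=\{U\in H_0^1(\Omega):U|_\Gamma\in H^1(\Gamma)\},\qquad
\|U\|_\W^2=\|\nabla U\|_\Of^2+a(U,U).
\end{gather*}
Conditions (A.i) and (A.iii) say that the function $U$ which equals $u_0$ in $\Of$ and $w_1$ in $\Os$ belongs to $\W$ and has trace $h_1$ on $\Gamma$.

\step{Step 1 (Dissipativity).} For $\Phi\in D(\A)$, Green's formula gives
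\[
(\A\Phi,\Phi)_\HH=-\|\nabla u_0\|_\Of^2+a(w_1,w_0)-a(w_0,w_1).
\]
Hence
\begin{equation}\label{diss}
\re(\A\Phi,\Phi)_\HH=-\|\nabla u_0\|_\Of^2 .
\end{equation}

\step{Step 2 (Maximality).} Let $\lambda\ne0$ and $\Phi^*=[u_0^*,h_0^*,h_1^*,w_0^*,w_1^*]\in\HH$. If $(\lambda I-\A)\Phi=\Phi^*$, then $w_0=(w_1+w_0^*)/\lambda$ and, for all $\varphi\in\W$,
\begin{equation}\label{var}
\begin{split}
\lambda(U,\varphi)_\Omega+\lambda\langle U,\varphi\rangle&+(\nabla U,\nabla\varphi)_\Of+\lambda^{-1}a(U,\varphi)\\
&=(u_0^*,\varphi)_\Of+\langle h_1^*,\varphi\rangle+(w_1^*,\varphi)_\Os-\lambda^{-1}a(w_0^*,\varphi).
\end{split}
\end{equation}
Conversely, a solution $U\in\W$ of \eqref{var} determines an element $\Phi\in\HH$ through these relations. Test functions supported in $\Of$ or in $\Os$ give the two interior equations. Every element of $H^1(\Gamma)$ is the trace of an element of $\W$, so Green's formula then gives the interface equation in $H^{-1}(\Gamma)$. Thus $\Phi\in D(\A)$ and $(\lambda I-\A)\Phi=\Phi^*$.

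For $\lambda>0$ the Lax-Milgram Theorem solves \eqref{var}, and the Lumer-Phillips Theorem yields the semigroup. In the polyhedral case, \eqref{var} is the equation from which the resolvent is constructed in \cite[Section 3]{AGM}. The two generators therefore coincide.

\step{Step 3 (The imaginary axis).} Let $\lambda=i\beta$ with $\beta\in\R\setminus\{0\}$. For $\varphi=U$, the sum of the last two terms on the left of \eqref{var} has modulus at least $\frac12\min(1,|\beta|^{-1})\|U\|_\W^2$. These two terms thus define an isomorphism from $\W$ onto its antidual. The first two terms define a compact operator. By the Fredholm alternative, it suffices to prove uniqueness.

If $\Phi^*=0$, the real part of \eqref{var} with $\varphi=U$ gives $U=0$ in $\Of$, and so also on $\Gamma$. Taking $\varphi\in C_c^\infty(\Omega)$, we find $(\Delta+\beta^2)U=0$ in $\Omega$. Hence $U$ is analytic, and $U=0$.

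For $\lambda=0$ we must have $w_1=-w_0^*$ and $h_1=-h_0^*$. Then $u_0$ is the unique solution of $-\Delta u_0=u_0^*$ with the boundary values (A.iii). Finally, $w_0\in\V$ is the unique solution of
\[
a(w_0,\varphi)=(w_1^*,\varphi)_\Os+\langle h_1^*+\dn u_0,\varphi\rangle\qquad\text{for all }\varphi\in\V .
\]
So the closed operator $\A$ is bijective. This proves $\sigma(\A)\cap i\R=\emptyset$. A bounded semigroup with this property is strongly stable \cite{AB}. \ \rule{0.5em}{0.5em}

\section{Rational Decay--\textit{Proof of Theorem \ref{main}}}

The decay statements in Theorems \ref{main} and \ref{poly} follow from the resolvent bounds by the next result.

\begin{theorem}[{\cite[Theorem 2.4]{BT}}]\label{BT}
Let $A$ generate a bounded $C_0$-semigroup on a Hilbert space, with $\sigma(A)\cap i\R=\emptyset$, and let $\alpha>0$. If $\|\mathcal R(i\beta;A)\|=O(|\beta|^\alpha)$ as $|\beta|\to\infty$, then, as $t\to\infty$, $\|e^{At}A^{-1}\|=O(t^{-1/\alpha})$ and $\|e^{At}A^{-1}x\|=o(t^{-1/\alpha})$ for every $x$.
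\end{theorem}

The resolvent is continuous on $i\R$, and $\A$ commutes with complex conjugation. From now on we may therefore assume that $\beta$ is positive and large.

\subsection{Wave Identities}

Let $v\in\V$ with $f=(\Delta+\beta^2)v\in L^2(\Os)$. By a theorem of Ne\v{c}as \cite[Theorem 4.24]{McL}, $\dn v\in L^2(\Gamma)$. Moreover, for every real Lipschitz vector field $m$ one has the Rellich identity
\begin{equation}\label{rel}
\begin{split}
2\re(f,m\cdot\nabla v)_\Os={}&\int_\Gamma(m\cdot n)\big(|\dn v|^2+\beta^2|v|^2-|\nabla_\Gamma v|^2\big)+2\re\langle\dn v,m\cdot\nabla_\Gamma v\rangle\\
&+\int_\Os(\dv m)\big(|\nabla v|^2-\beta^2|v|^2\big)-2\re\sum_{j,l}\int_\Os\partial_jm_l\,\partial_jv\,\partial_l\overline v .
\end{split}
\end{equation}
For smooth $v$ this is the divergence theorem. The general case follows because $C^\infty(\overline\Os)$ is dense among such $v$ for the norm $\|v\|_{H^1(\Os)}+\|\Delta v\|_\Os+\|v\|_{1,\Gamma}+\|\dn v\|_\Gamma$; see \cite{CD} and \cite[Section 4]{MS}.

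There is a smooth field $m_0$ with $m_0\cdot n\ge c>0$ a.e.\ on $\Gamma$ \cite[Lemma 1.5.1.9]{Gr}. With $m=m_0$, \eqref{rel} gives
\begin{equation}\label{r1}
\|\dn v\|_\Gamma\le C\big(|v|_\beta+\|f\|_\Os+\|v\|_{1,\Gamma}\big).
\end{equation}
We shall mostly deal with functions $z$, $f$, $g$ related by
\begin{equation}\label{z}
z\in H_0^1(\Os),\qquad f=(\Delta+\beta^2)z\in L^2(\Os),\qquad g=\dn z\in L^2(\Gamma).
\end{equation}
For these, the boundary terms of \eqref{rel} reduce to $\int_\Gamma(m\cdot n)|g|^2$, and
\begin{equation}\label{equi}
\|\nabla z\|_\Os^2-\beta^2\|z\|_\Os^2=-\re(f,z)_\Os .
\end{equation}
Taking $m=x$ in \eqref{rel}, and using \eqref{equi} and Young's inequality, we obtain
\begin{equation}\label{r2}
|z|_\beta\le C\big(\|g\|_\Gamma+\|f\|_\Os\big).
\end{equation}
We always extend $z$ by zero to an element of $H^1(\R^d)$. The distribution $(\Delta+\beta^2)z$ on $\R^d$ then acts on test functions by
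\begin{equation}\label{jump}
\big((\Delta+\beta^2)z,\varphi\big)=(f,\varphi)_\Os-\langle g,\varphi\rangle .
\end{equation}

\subsection{Observability from Low Tangential Frequencies}

The following strengthening of \eqref{r2} is the key to Theorem \ref{main}.

\begin{proposition}\label{obs}
Let $\theta>1$. There are $C_\theta$ and $\beta_\theta$ such that, for $\beta\ge\beta_\theta$ and $z,f,g$ as in \eqref{z},
\[
|z|_\beta+\|g\|_\Gamma\le C_\theta\big(\|\Pi_{\beta^\theta}g\|_\Gamma+\|f\|_\Os\big).
\]
\end{proposition}

We first prove a lemma on the unit ball $B\subset\R^d$. Fix an integer $s>1+d/2$, so that $H_0^s(B)\subset C^1(\overline B)$.

\begin{lemma}\label{uc}
For $\kappa,\epsilon>0$ there is $C_{\kappa,\epsilon}$ with the following property. If $v\in H^1(B)$ vanishes on a set of measure at least $\kappa$, and $0\le k\le1$, then
\[
\|v\|_B^2\le\epsilon\|v\|_{H^1(B)}^2+C_{\kappa,\epsilon}\|(\Delta+k^2)v\|_{H^{-s}(B)}^2 .
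\]
\end{lemma}

\begin{proof}
Otherwise there are such $v_j$ and $k_j$ with $\|v_j\|_B=1$, $\|v_j\|_{H^1(B)}^2\le1/\epsilon$ and $(\Delta+k_j^2)v_j\to0$ in $H^{-s}(B)$. Along a subsequence, $k_j\to k$, and $v_j\to v$ in $L^2(B)$ and almost everywhere. Then $\|v\|_B=1$ and $(\Delta+k^2)v=0$, so $v$ is a nonzero analytic function. But the set of points at which infinitely many $v_j$ vanish has measure at least $\kappa$, and $v=0$ a.e.\ on this set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obs}]
Write $\theta=1+2\gamma$ and $N=\beta^\theta$. For $0<r\le1/\beta$ put
\[
S_r=\{x\in\Os:\dist(x,\Gamma)<r\},\qquad
e(r)=r^{-1}\|\nabla z\|_{S_r}^2+r^{-3}\|z\|_{S_r}^2 .
\]

\step{Step 1 (Elementary bounds).} We have
\begin{gather}
e(1/\beta)\le C\beta\|\nabla z\|_\Os^2,\label{e1}\\
\|g\|_\Gamma^2\le C\big(e(r)+\|f\|_\Os^2\big),\label{e2}\\
e(r)\le C\big(r^{-3}\|z\|_{S_{2r}}^2+\|f\|_\Os^2\big).\label{e3}
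\end{gather}
Indeed, \eqref{e1} follows from \eqref{c1}. For \eqref{e2}, take $m=(1-\dist(\cdot,\Gamma)/r)_+\,m_0$ in \eqref{rel} and use $\beta\le1/r$. For \eqref{e3}, test the equation for $z$ with $\zeta^2z$, where $0\le\zeta\le1$, $\zeta=1$ on $S_r$, $\zeta=0$ on $\Os\setminus S_{2r}$ and $|\nabla\zeta|\le1/r$. This gives the Caccioppoli inequality $\|\nabla z\|_{S_r}^2\le C(r^{-2}\|z\|_{S_{2r}}^2+r^2\|f\|_\Os^2)$.

\step{Step 2 (Comparison of two scales).} We claim that for each $\delta>0$ there is $C_\delta$ such that, whenever $R=3r\le1/\beta$,
\begin{equation}\label{two}
e(r)\le\delta\,e(R)+C_\delta\big(\|f\|_\Os^2+\|\Pi_Ng\|_\Gamma^2+(NR)^{-2}\|g\|_\Gamma^2\big).
\end{equation}
Let $\{x_j\}$ be a maximal subset of $\Gamma$ with mutual distances at least $r$. The balls $B_j=B(x_j,R)$ cover $S_{2r}$, their overlap is bounded in terms of $d$, and $B_j\cap\Os\subset S_R$. Since $\Os$ is Lipschitz and $R$ is small, $\Gamma\cap B_j$ has surface measure at most $CR^{d-1}$, and $|B_j\setminus\Os|\ge\kappa R^d$ for a fixed $\kappa>0$. So Lemma \ref{uc} applies to $v_j(y)=z(x_j+Ry)$ with $k=R\beta$. Rescaling and summing over $j$, we get
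\begin{equation}\label{sum}
\|z\|_{S_{2r}}^2\le C\epsilon R^3e(R)+C_{\kappa,\epsilon}R^d\sum_j\|(\Delta+k^2)v_j\|_{H^{-s}(B)}^2 ,
\end{equation}
with $C$ independent of $\epsilon$.

We estimate the last sum by duality. Let $\varphi_j\in C_c^\infty(B)$ satisfy $\sum_j\|\varphi_j\|_{H^s(B)}^2\le1$, and put $\varphi(x)=\sum_j\varphi_j((x-x_j)/R)$. The bounded overlap and the embedding into $C^1$ give
\[
\|\varphi\|_\Os\le CR^{d/2},\qquad \|\varphi\|_\Gamma+R\|\varphi\|_{1,\Gamma}\le CR^{(d-1)/2}.
\]
By \eqref{jump},
\[
\sum_j\big((\Delta+k^2)v_j,\varphi_j\big)=R^{2-d}\big[(f,\varphi)_\Os-\langle g,\varphi\rangle\big].
\]
Also, $|\langle g,\varphi\rangle|\le\|\Pi_Ng\|_\Gamma\|\varphi\|_\Gamma+N^{-1}\|g\|_\Gamma\|\varphi\|_{1,\Gamma}$. Taking the supremum over the families $(\varphi_j)$, we obtain
\[
R^d\sum_j\|(\Delta+k^2)v_j\|_{H^{-s}(B)}^2\le CR^3\big(R\|f\|_\Os^2+\|\Pi_Ng\|_\Gamma^2+(NR)^{-2}\|g\|_\Gamma^2\big).
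\]
We insert this in \eqref{sum}, use \eqref{e3}, and choose $\epsilon$ small. This proves \eqref{two}.

\step{Step 3 (Iteration).} The constants may now depend on $\theta$. Put
\[
r_j=3^{-j}/\beta,\qquad J=\lfloor\gamma\log_3\beta\rfloor,\qquad\delta=3^{-2/\gamma}<1 .
\]
Then $Nr_j\ge\beta^\gamma$ for $0\le j\le J$, and $\delta^{J+1}\le\beta^{-2}$. By \eqref{two}, for $1\le j\le J$,
\[
e(r_j)\le\delta\,e(r_{j-1})+CM,\qquad\text{where }M=\|f\|_\Os^2+\|\Pi_Ng\|_\Gamma^2+\beta^{-2\gamma}\|g\|_\Gamma^2 .
\]
Summing the geometric series and using \eqref{e1}, we find
\[
e(r_J)\le\delta^Je(1/\beta)+CM\le C\beta^{-1}\|\nabla z\|_\Os^2+CM .
\]
Now \eqref{r2} and \eqref{e2}, with $r=r_J$, give
\[
|z|_\beta^2+\|g\|_\Gamma^2\le C\big(\|f\|_\Os^2+\|\Pi_Ng\|_\Gamma^2\big)+C\beta^{-1}|z|_\beta^2+C\beta^{-2\gamma}\|g\|_\Gamma^2 .
\]
For large $\beta$ the last two terms are absorbed by the left side.
\end{proof}

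\subsection{Analysis of the Resolvent System}

Let $\Phi^*\in\HH$ and $\Phi=\Res\Phi^*$. In components,
\begin{gather}
i\beta u_0-\Delta u_0=u_0^*,\label{heat}\\
h_1=i\beta h_0-h_0^*,\qquad i\beta h_1+Lh_0+\dn w_0-\dn u_0=h_1^*,\label{thin}\\
w_1=i\beta w_0-w_0^*,\qquad(\Delta+\beta^2)w_0=-i\beta w_0^*-w_1^* .\label{thick}
\end{gather}
We estimate these components in terms of
\[
\D=\|\nabla u_0\|_\Of+\beta^{1/4}\|\Phi^*\|_\HH .
\]
By \eqref{diss},
\begin{equation}\label{D}
\D\le\|\Phi^*\|_\HH^{1/2}\|\Phi\|_\HH^{1/2}+\beta^{1/4}\|\Phi^*\|_\HH .
\end{equation}
The bound for $\|u_0\|_\Of$ in the next lemma appears in \cite{AGM2}, following \cite{AT,ALT}. We include a short proof.

\begin{lemma}\label{lheat}
For large $\beta$,
\begin{gather}
\beta^{1/2}\|u_0\|_\Of+[h_1]_\beta+\beta[h_0]_\beta\le C\D,\label{h}\\
|\langle\dn u_0,\psi\rangle|\le C\D\,[\psi]_\beta\qquad\text{for all }\psi\in H^{1/2}(\Gamma).\label{flux}
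\end{gather}
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,\beta^{1/2}\dist(\cdot,\partial\Of)\}$. Testing \eqref{heat} with $\chi u_0\in H_0^1(\Of)$ and taking imaginary parts, we get
\[
\beta\int_\Of\chi|u_0|^2\le\beta^{1/2}\D\|u_0\|_\Of .
\]
By \eqref{c2} with $r=\beta^{-1/2}$, it follows that $\|u_0\|_\Of^2\le C\beta^{-1/2}\D\|u_0\|_\Of+C\beta^{-1}\D^2$. Hence $\|u_0\|_\Of\le C\beta^{-1/2}\D$. Since $h_1=u_0|_\Gamma$, the trace theorem and \eqref{c3} give $[h_1]_\beta\le C\D$. Moreover $\beta[h_0]_\beta\le[h_1]_\beta+[h_0^*]_\beta\le C\D$. This proves \eqref{h}.

Next, for large $\tau$, each $\psi\in H^{1/2}(\Gamma)$ has an extension $\varphi\in H_0^1(\Omega)$ with
\begin{equation}\label{ext}
\|\nabla\varphi\|_\Omega+\tau\|\varphi\|_\Omega\le C\big(\|\psi\|_{1/2,\Gamma}+\tau^{1/2}\|\psi\|_\Gamma\big).
\end{equation}
To see this, apply a fixed bounded extension operator, multiply by $(1-\tau\dist(\cdot,\Gamma))_+$, and use \eqref{c1} on both sides of $\Gamma$. With $\tau=\beta^{1/2}$, the identity
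\[
-\langle\dn u_0,\psi\rangle=(\nabla u_0,\nabla\varphi)_\Of+(i\beta u_0-u_0^*,\varphi)_\Of
\]
now gives \eqref{flux}.
\end{proof}

To remove the boundary values of the thick wave, let $v\in H^1(\Os)$ solve
\[
\Delta v=\beta^2v\ \text{ in }\Os,\qquad v|_\Gamma=h_0,
\]
and put $z=w_0-v$. This lifting takes the place of the harmonic one in \cite{AGM,AGM2}. Define $f$ and $g$ by \eqref{z}.

\begin{lemma}\label{lwave}
For large $\beta$ and all $N\ge\beta$,
\begin{gather}
\|f\|_\Os\le C\big(\beta^{1/4}\D+\beta\|\Phi^*\|_\HH\big)\le C\beta^{3/4}\D,\label{f}\\
\|\Pi_N(g+i\beta h_1)\|_\Gamma\le CN^{3/2}\beta^{-1}\D,\label{g}\\
\|h_0\|_{1,\Gamma}\le C\big(\D+\beta^{-1}\|g\|_\Gamma\big),\label{h1}\\
|z|_\beta\le C\big(\|\Phi\|_\HH+\D\big),\qquad\|\Phi\|_\HH\le C\big(|z|_\beta+\D\big).\label{comp}
\end{gather}
\end{lemma}

\begin{proof}
The function $v$ minimizes $\|\nabla v\|_\Os^2+\beta^2\|v\|_\Os^2$ among the extensions of $h_0$. So \eqref{ext} with $\tau=\beta$, together with \eqref{h}, gives
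\begin{equation}\label{v}
|v|_\beta\le C\beta^{1/4}[h_0]_\beta\le C\beta^{-3/4}\D .
\end{equation}
Since $f=-i\beta w_0^*-w_1^*-2\beta^2v$, we obtain \eqref{f}.

Green's formula and \eqref{ext}, again with $\tau=\beta$, give $|\langle\dn v,\psi\rangle|\le C|v|_\beta\,\beta^{1/4}[\psi]_\beta$. Put $q=h_1^*+\dn u_0-\dn v$. By \eqref{thin}, \eqref{flux} and \eqref{v},
\begin{equation}\label{q}
g+i\beta h_1=-Lh_0+q,\qquad|\langle q,\psi\rangle|\le C\D\,[\psi]_\beta .
\end{equation}
On the range of $\Pi_N$ we have $[\psi]_\beta\le2N^{1/2}\|\psi\|_\Gamma$, and so $\|\Pi_Nq\|_\Gamma\le CN^{1/2}\D$. Also,
\[
\|\Pi_NLh_0\|_\Gamma\le N^{3/2}\|h_0\|_{1/2,\Gamma}\le CN^{3/2}\beta^{-1}\D .
\]
Since $N\ge\beta$, this proves \eqref{g}.

Pairing \eqref{q} with $h_0$ and using \eqref{h}, we get $\|h_0\|_{1,\Gamma}^2\le C\beta^{-1}\|g\|_\Gamma\D+C\D^2$. This gives \eqref{h1}. By \eqref{r1} and \eqref{f}, the right side of \eqref{h1} is at most $C(\D+|z|_\beta)$. Both inequalities in \eqref{comp} now follow from \eqref{h}, \eqref{v} and $w_1=i\beta w_0-w_0^*$.
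\end{proof}

\begin{proof}[Completion of the Proof of Theorem \ref{main}]
Take $N=\beta^{7/6}$, so that $N^{3/2}\beta^{-1}=\beta^{3/4}$. By \eqref{h}, $\beta\|h_1\|_\Gamma\le C\beta^{3/4}\D$. Hence \eqref{g} gives $\|\Pi_Ng\|_\Gamma\le C\beta^{3/4}\D$. Proposition \ref{obs} with $\theta=7/6$, and \eqref{f}, now yield
\[
|z|_\beta+\|g\|_\Gamma\le C\beta^{3/4}\D .
\]
By \eqref{comp} and \eqref{h1}, it follows that
\begin{equation}\label{final}
\|\Phi\|_\HH\le C\beta^{3/4}\D,\qquad\|h_0\|_{1,\Gamma}\le C\D .
\end{equation}
Inserting \eqref{D} in the first inequality, we obtain
\[
\|\Phi\|_\HH\le C\beta^{3/4}\|\Phi^*\|_\HH^{1/2}\|\Phi\|_\HH^{1/2}+C\beta\|\Phi^*\|_\HH .
\]
Thus $\|\Phi\|_\HH\le C\beta^{3/2}\|\Phi^*\|_\HH$, and Theorem \ref{BT} finishes the proof.
\end{proof}

\section{Faster Decay on Polyhedra--\textit{Proof of Theorem \ref{poly}}}

We begin with an estimate near a supporting hyperplane. It holds uniformly up to the edges and vertices.

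\begin{lemma}\label{layer}
Let $y$ be an affine function on $\R^d$ with $|\nabla y|=1$ and $y>0$ in $\Os$, and write $\partial_y=\nabla y\cdot\nabla$. For $z,f,g$ as in \eqref{z} and all $\delta\ge1/\beta$,
\[
\delta\int_\Os\left(\frac{|\partial_yz|^2}{(\delta+y)^2}+\frac{|z|^2}{(\delta+y)^4}\right)\le C\big(|z|_\beta+\|f\|_\Os\big)^2,
\]
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Let $X=X(y)=y/(\delta+y)$. Testing the equation for $z$ with $X'z$ gives
\[
\int_\Os X'\big(|\nabla z|^2-\beta^2|z|^2\big)=\frac12\int_\Os X'''|z|^2-\re(f,X'z)_\Os .
\]
Hence \eqref{rel}, with $m=X\nabla y$, becomes
\[
2\int_\Os X'|\partial_yz|^2-\frac12\int_\Os X'''|z|^2=\int_\Gamma(m\cdot n)|g|^2-\re(f,2X\partial_yz+X'z)_\Os .
\]
We have $0\le X\le1$ and $0\le X'\le\beta$. By \eqref{r1}, the right side is therefore at most $C(|z|_\beta+\|f\|_\Os)^2$. The left side equals $\delta(2I_1-3I_2)$, where
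\[
I_1=\int_\Os\frac{|\partial_yz|^2}{(\delta+y)^2},\qquad I_2=\int_\Os\frac{|z|^2}{(\delta+y)^4}.
\]
An integration by parts gives $I_2=\frac23\re\int_\Os(\delta+y)^{-3}\,\overline z\,\partial_yz\le\frac23(I_1I_2)^{1/2}$. Thus $I_2\le\frac49I_1$ and $2I_1-3I_2\ge\frac23I_1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Suppose that the resolvent bound fails. Then there is a sequence $\beta\to\infty$, with corresponding $\Phi\in D(\A)$ and $\Phi^*=(i\beta I-\A)\Phi$, such that
\[
\|\Phi\|_\HH=1,\qquad\beta\|\Phi^*\|_\HH\to0 .
\]
We omit the index of the sequence. Let $n_j$ be the exterior unit normal of the face $\Gamma_j$.

\step{Step 1 (Consequences of the dissipation).} By \eqref{D}, $\beta^{1/2}\D\to0$. Let $z,f,g$ be as in Lemma \ref{lwave}, and put $Z=\beta z\in H^1(\R^d)$. From \eqref{f}, \eqref{comp}, \eqref{r1} and \eqref{equi} we obtain, for large $\beta$,
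\begin{equation}\label{seq}
\|f\|_\Os\to0,\qquad|z|_\beta+\|g\|_\Gamma\le C,\qquad\|Z\|_{\R^d}\ge c .
\end{equation}
For fixed $0<\epsilon<1$, \eqref{g} and \eqref{h} give
\begin{equation}\label{mid}
\|(\Pi_{\beta/\epsilon}-\Pi_{\epsilon\beta})g\|_\Gamma\le C\epsilon^{-3/2}\beta^{1/2}\D+\beta(\epsilon\beta)^{-1/2}\|h_1\|_{1/2,\Gamma}\to0 .
\end{equation}

\step{Step 2 (The semiclassical measure).} For $p\in C_c^\infty(\R^{2d})$, let $\Op(p)$ be the Weyl quantization of $p$, with kernel
\[
\mathcal K(x,\tilde x)=\Big(\frac\beta{2\pi}\Big)^d\int_{\R^d}e^{i\beta(x-\tilde x)\cdot\xi}\,p\Big(\frac{x+\tilde x}2,\xi\Big)\,d\xi .
\]
We use the following standard facts; see \cite{GL} and \cite[Chapters 4 and 5]{Zw}. The operators $\Op(p)$ are bounded on $L^2(\R^d)$ uniformly in $\beta$. After passing to a subsequence, there is a finite positive measure $\mu$ on $\overline\Os\times\R^d$ such that
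\[
(\Op(p)Z,Z)_{\R^d}\to\int p\,d\mu\qquad\text{for all }p\in C_c^\infty(\R^{2d}).
\]
The functions $Z$ are supported in a fixed compact set, and $\beta^{-1}\nabla Z=\nabla z$ is bounded in $L^2$. Hence the mass of $\mu$ is $\lim\|Z\|_{\R^d}^2$, and so $\mu\ne0$. Finally, for $0\le b\in C_c^\infty(\R^d)$,
\begin{equation}\label{lsc}
\int b(x)(n_j\cdot\xi)^2\,d\mu\le\liminf\int_\Os b\,|n_j\cdot\nabla z|^2 .
\end{equation}
We will reach a contradiction by showing that $\mu=0$.

\step{Step 3 (A trace bound).} We claim that for each $p\in C_c^\infty(\R^{2d})$ and each $j$,
\begin{equation}\label{tr}
\|\Op(p)Z\|_{\Gamma_j}+\beta^{-1}\|\Op(p)Z\|_{H^1(\Gamma_j)}\le C_p .
\end{equation}
By convexity, there are orthonormal coordinates $x=(x',y)$ with $\Gamma_j\subset\{y=0\}$ and $\Os\subset\{y>0\}$. Lemma \ref{layer} with $\delta=1/\beta$ gives
\[
\beta\int_0^\infty(1+\beta y)^{-4}\|Z(\cdot,y)\|_{\R^{d-1}}^2\,dy\le C .
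\]
For $x=(x',0)$ and $\tilde x=(\tilde x',y)$ with $y>0$, integration by parts in $\xi$ shows that
\[
|\mathcal K|+\beta^{-1}|\nabla_x\mathcal K|\le C_p\,\beta^d(1+\beta|x'-\tilde x'|)^{-d}(1+\beta y)^{-3}.
\]
By Young's convolution inequality in $x'$, the left side of \eqref{tr} is at most
\[
C_p\,\beta\int_0^\infty(1+\beta y)^{-3}\|Z(\cdot,y)\|_{\R^{d-1}}\,dy .
\]
Since $\beta\int_0^\infty(1+\beta y)^{-2}dy=1$, the Cauchy-Schwarz inequality gives \eqref{tr}.

Now let $p$ be real and put $Y=\Op(p)Z$, which is a Schwartz function. By \eqref{jump}, \eqref{seq} and \eqref{tr},
\[
\big(Z,(1+\beta^{-2}\Delta)Y\big)_{\R^d}=\beta^{-1}\big[(f,Y)_\Os-\langle g,Y\rangle\big]\to0 .
\]
The left side tends to $\int(1-|\xi|^2)p\,d\mu$. Hence $\mu$ is supported in $\{|\xi|=1\}$. Next, $\Op(p)$ is self-adjoint and $[\Delta,\Op(p)]=2i\beta\Op(\xi\cdot\nabla_xp)$. So \eqref{jump} also gives
\begin{equation}\label{comm}
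\big(\Op(\xi\cdot\nabla_xp)Z,Z\big)_{\R^d}=\im\langle g,Y\rangle-\im(f,Y)_\Os .
\end{equation}

\step{Step 4 (Oblique waves produce no boundary term).} We claim that, for real $p\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{inv}
\int\xi\cdot\nabla_xp\,d\mu=0\quad\text{if the support of $p$ does not meet }\bigcup_{j=1}^K\big(\overline{\Gamma_j}\times\R n_j\big).
\end{equation}
By \eqref{comm}, it suffices to show that $(g,Y)_{\Gamma_j}\to0$ for each $j$. Fix $j$ and use the coordinates of Step 3, with $\xi'$ dual to $x'$. By a partition of unity, we may assume that $p$ is supported either in $\{x\notin\overline{\Gamma_j}\}$ or in $\{\xi'\ne0\}$.

In the first case, there is $c>0$ such that $\mathcal K(x,\tilde x)=0$ for $x\in\Gamma_j$ and $|x-\tilde x|<c$. The rapid decay of $\mathcal K$ off the diagonal then gives $\|Y\|_{\Gamma_j}\to0$.

In the second case, put $\Psi=\Op(p\,\xi'/|\xi'|^2)Z$. Differentiating the kernel, we find a symbol $\tilde p\in C_c^\infty(\R^{2d})$, independent of $\beta$, such that
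\begin{equation}\label{div}
Y=(i\beta)^{-1}\dv_{x'}\Psi+\beta^{-1}\Op(\tilde p)Z .
\end{equation}
Fix $0<\epsilon<1$ and write $g=g_1+g_2+g_3$, where $g_1=\Pi_{\epsilon\beta}g$ and $g_3=(I-\Pi_{\beta/\epsilon})g$. The constants below do not depend on $\epsilon$. By \eqref{mid} and \eqref{tr}, $(g_2,Y)_{\Gamma_j}\to0$.

Let $Y_j$ be equal to $Y$ on $\Gamma_j$ and to zero on the rest of $\Gamma$. Extension by zero from a Lipschitz domain is bounded in $H^{1/4}$ \cite[Corollary 1.4.4.5]{Gr}. We apply this in the charts of $\Gamma$ and interpolate in \eqref{tr}, to get $\|Y_j\|_{1/4,\Gamma}\le C\beta^{1/4}$. Hence
\[
|(g_3,Y)_{\Gamma_j}|\le(\epsilon/\beta)^{1/4}\|g\|_\Gamma\|Y_j\|_{1/4,\Gamma}\le C\epsilon^{1/4}.
\]

Finally, $\|g_1\|_\Gamma\le C$ and $\|g_1\|_{1,\Gamma}\le C\epsilon\beta$. Applying \eqref{c3} on $\Gamma_j$, and \eqref{tr} to the components of $\Psi$, we get
\[
\|g_1\|_{\partial\Gamma_j}\le C(\epsilon\beta)^{1/2},\qquad\|\Psi\|_{\partial\Gamma_j}\le C\beta^{1/2}.
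\]
We insert \eqref{div} and integrate by parts on $\Gamma_j$:
\[
|(g_1,Y)_{\Gamma_j}|\le\beta^{-1}\big(\|\nabla_\Gamma g_1\|_{\Gamma_j}\|\Psi\|_{\Gamma_j}+\|g_1\|_{\partial\Gamma_j}\|\Psi\|_{\partial\Gamma_j}+C\big)\le C\big(\epsilon^{1/2}+\beta^{-1}\big).
\]
Altogether, $\limsup|(g,Y)_{\Gamma_j}|\le C\epsilon^{1/4}$. Letting $\epsilon\to0$ proves \eqref{inv}.

\step{Step 5 (The measure vanishes).} In \eqref{inv} take $p=b(x)(x\cdot\xi)\eta(\xi)$, where $b=1$ near $\overline\Os$, and $\eta\ge0$ is supported away from the lines $\R n_j$. This gives $\int|\xi|^2\eta\,d\mu=0$. Since $|\xi|=1$ on the support of $\mu$, we conclude that $\mu$ is a finite sum of measures $\mu_0(dx)\otimes\delta_{\xi_0}$, with distinct $\xi_0\in\{\pm n_1,\dots,\pm n_K\}$.

Fix one such term, and let $\Sigma$ be the union of the closed faces perpendicular to $\xi_0$. In \eqref{inv} take $p=b(x)\eta(\xi)$, where $b\in C_c^\infty(\R^d\setminus\Sigma)$, and $\eta$ is supported near $\xi_0$ with $\eta(\xi_0)=1$. We obtain
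\[
\xi_0\cdot\nabla\mu_0=0\qquad\text{in }\R^d\setminus\Sigma .
\]
By (G), a line parallel to $\xi_0$ meets $\Sigma$ in at most one point. So for $x\notin\Sigma$, one of the two half-lines $x\pm[0,\infty)\xi_0$ misses the compact set $\Sigma$, and so does a thin tube around that half-line. In this tube $\mu_0$ is invariant under translation along the axis. Since $\mu_0$ has compact support, it vanishes near $x$. Thus $\mu_0$ is supported in $\Sigma$.

Let $\overline{\Gamma_j}\subset\Sigma$, so that $(n_j\cdot\xi_0)^2=1$, and let $y$ be as in Step 3. Fix $\delta>0$ and choose $0\le b\le1$, supported in $\{|y|<\delta\}$, with $b=1$ on $\overline{\Gamma_j}$. By \eqref{lsc} and Lemma \ref{layer},
\[
\mu_0(\overline{\Gamma_j})\le\liminf\int_{\Os\cap\{y<\delta\}}|\partial_yz|^2\le C\delta .
\]
Since $\delta$ is arbitrary, $\mu_0=0$. Hence $\mu=0$, which contradicts Step 2. This proves the resolvent bound, and Theorem \ref{BT} gives the decay.
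\end{proof}

\section{Optimality--\textit{Proof of Theorem \ref{opt}}}

We test the resolvent against approximate modes of the undamped structure. Throughout this section, $\phi$, $\psi$ and $Q$ are related by
\begin{equation}\label{mode}
\begin{gathered}
\phi\in\V,\qquad(\Delta+\beta^2)\phi=0\ \text{ in }\Os,\qquad\|\phi\|_\Os=1,\\
\psi=\phi|_\Gamma,\qquad Q=\dn\phi+(L-\beta^2)\psi\in H^{-1}(\Gamma).
\end{gathered}
\end{equation}
Thus $Q$ is the error in the thin wave equation when the fluid is absent.

\begin{lemma}\label{dual}
Let $\alpha\ge1$ and $M>0$. Suppose that \eqref{mode} holds, with $Q=Q_1+Q_2$ and
\[
[\psi]_\beta+\beta^{-1}\|Q_1\|_{-1/2,\Gamma}+\|Q_2\|_{-1,\Gamma}\le M\beta^{-\alpha/2}.
\]
If $\beta$ is large in terms of $M$, then $\|\Res\|\ge cM^{-2}\beta^\alpha$.
\end{lemma}

\begin{proof}
Let $\Phi=\Res[0,0,0,0,\phi]$. By \eqref{thin} and \eqref{thick},
\[
(\Delta+\beta^2)w_0=-\phi,\qquad\dn w_0=(\beta^2-L)h_0+\dn u_0 .
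\]
Green's formula gives
\[
-1=\langle\dn w_0,\psi\rangle-\overline{\langle\dn\phi,h_0\rangle}=\langle\dn u_0,\psi\rangle-\overline{\langle Q,h_0\rangle}.
\]
We estimate the right side by \eqref{flux}, \eqref{h} and the second inequality in \eqref{final}, and then use \eqref{D}:
\[
1\le CM\beta^{-\alpha/2}\D\le CM\beta^{-\alpha/2}\big(\|\Res\|^{1/2}+\beta^{1/4}\big).
\]
The claim follows because $\beta^{1/4-\alpha/2}\le\beta^{-1/4}$.
\end{proof}

\begin{lemma}\label{small}
Suppose that \eqref{mode} holds, and that $\psi=\Pi_\lambda\psi$ and $\Pi_\lambda Q=0$ for some $\lambda\le\beta/2$. If $\beta$ is large, then $\|\dn\phi\|_\Gamma\le C\beta$ and $\|\psi\|_\Gamma\le C/\beta$, with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Put $G=\|\dn\phi\|_\Gamma$, which is finite by the theorem of Ne\v{c}as. From $(\beta^2-L)\psi=\Pi_\lambda\dn\phi$ we get $\|\psi\|_\Gamma\le2\beta^{-2}G$ and $\|\psi\|_{1,\Gamma}\le\beta^{-1}G$. Hence
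\[
\|\nabla\phi\|_\Os^2=\beta^2+\langle\dn\phi,\psi\rangle\le\beta^2+2\beta^{-2}G^2 .
\]
Now \eqref{r1} gives $G\le C(\beta+\beta^{-1}G)$, and both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $\alpha=1$ in case (i), and $\alpha=3/2$ in case (ii). In the first three steps we show that
\begin{equation}\label{low}
\text{for every large $\lambda$ there is $\beta\in[\lambda,4\lambda]$ with }\|\Res\|\ge c\beta^\alpha .
\end{equation}

\step{Step 1 (Arbitrary geometry).} Let $\V_\lambda=\{\varphi\in\V:\varphi|_\Gamma\in\Ran\Pi_\lambda\}$. The map $\varphi\mapsto(\varphi,\varphi|_\Gamma)$ embeds $\V_\lambda$ densely and compactly in $L^2(\Os)\times\Ran\Pi_\lambda$, where the second factor carries the norm of $L^2(\Gamma)$. The form $a$ on $\V_\lambda$ therefore defines a positive self-adjoint operator $T_\lambda$ with compact resolvent.

Fix a nonzero $\chi\in C_c^\infty(\Os)$ and put $\varphi=\chi e^{3i\lambda x_1}$. Then $T_\lambda(\varphi,0)=(-\Delta\varphi,0)$, and $\|(\Delta+9\lambda^2)\varphi\|_\Os\le C\lambda\|\varphi\|_\Os$. By the spectral theorem, $T_\lambda$ has an eigenvalue $\beta^2$ with $|\beta-3\lambda|\le C$. A corresponding eigenfunction $\phi\in\V_\lambda$, normalized in $L^2(\Os)$, satisfies \eqref{mode} and $\Pi_\lambda Q=0$. In particular $Q=(I-\Pi_\lambda)\dn\phi$. By Lemma \ref{small},
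\[
[\psi]_\beta\le C\beta^{-1/2},\qquad\|Q\|_{-1/2,\Gamma}\le\lambda^{-1/2}\|\dn\phi\|_\Gamma\le C\beta^{1/2}.
\]
Lemma \ref{dual}, with $Q_2=0$, gives \eqref{low} with $\alpha=1$.

\step{Step 2 (Balls).} Let $\Os=\{|x|<\ell\}$, and put $F(s)=s^{1-d/2}J_{d/2-1}(s)$, where $J_{d/2-1}$ is the Bessel function. Let $\phi$ be the normalized multiple of $F(\beta|x|)$. Then $\psi$ is constant, so $L\psi=\psi$, and $Q=0$ precisely when
\[
\beta F'(\beta\ell)+(1-\beta^2)F(\beta\ell)=0 .
\]
The positive zeros of $\beta\mapsto F(\beta\ell)$ are simple, tend to infinity, and have bounded gaps. The left side has opposite signs at consecutive zeros. So the equation has a root in $[\lambda,4\lambda]$ for every large $\lambda$. At such a root, Lemma \ref{small}, applied with the projection $\Pi_1$, gives $[\psi]_\beta\le C\beta^{-3/4}$. Lemma \ref{dual} gives \eqref{low} with $\alpha=3/2$.

\step{Step 3 (Right prisms).} Let $\chi\in H_0^1(\omega)$ be a first Dirichlet eigenfunction of $\omega$, with eigenvalue $\lambda_1$. Its normal derivative belongs to $L^2(\partial\omega)$, by the theorem of Ne\v{c}as. By the intermediate value theorem, the equation
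\begin{equation}\label{root}
k\sin(k\ell)=(1-k^2)\cos(k\ell)
\end{equation}
has a root $k$ between any two large consecutive multiples of $\pi/\ell$. For these roots $|\cos(k\ell)|\le C/k$. Put
\[
\beta^2=k^2+\lambda_1,\qquad\phi(x',x_d)=c_k\,\chi(x')\cos(kx_d),
\]
where the constants $c_k$ normalize $\phi$ and are bounded. Such a $\beta$ can be found in $[\lambda,4\lambda]$ for every large $\lambda$.

The trace of $\phi$ is $\psi=c_k\cos(k\ell)\psi_0$. Here $\psi_0\in H^1(\Gamma)$ is the fixed function which equals $\chi$ on the two bases and zero on the lateral boundary. Hence $\|\psi\|_{1,\Gamma}\le C/\beta$ and $[\psi]_\beta\le C\beta^{-3/4}$.

On the bases, \eqref{root} gives $\dn\phi=(k^2-1)\psi$. Let $Q_1$ be equal to $\dn\phi=c_k(\dn\chi)\cos(kx_d)$ on the lateral boundary, and to zero on the bases. Then $\dn\phi=Q_1+(k^2-1)\psi$ on all of $\Gamma$, and so
\[
Q=Q_1+Q_2,\qquad Q_2=(L-1-\lambda_1)\psi .
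\]
We have $\|Q_1\|_\Gamma\le C$ and $\|Q_2\|_{-1,\Gamma}\le C/\beta$. Lemma \ref{dual} gives \eqref{low} with $\alpha=3/2$.

\step{Step 4 (Return to the time domain).} This step is standard; compare \cite{BD}. By \eqref{low}, there is a constant $C_1$ with the following property. For every large $\lambda$ there are $\beta\in[\lambda,4\lambda]$ and a unit vector $\Phi\in D(\A)$ such that $\|(i\beta I-\A)\Phi\|_\HH\le C_1\lambda^{-\alpha}$. Then $\|\A\Phi\|_\HH\le5\lambda$. Since the semigroup is contractive,
\[
\|e^{\A t}\Phi-e^{i\beta t}\Phi\|_\HH\le C_1t\lambda^{-\alpha}.
\]
Given a large $t$, choose $\lambda=(2C_1t)^{1/\alpha}$. Then $\|e^{\A t}\Phi\|_\HH\ge1/2$, and therefore
\[
\|e^{\A t}\A^{-1}\|\ge\frac{\|e^{\A t}\Phi\|_\HH}{\|\A\Phi\|_\HH}\ge\frac1{10\lambda}=ct^{-1/\alpha}.
\]
This proves both parts of the theorem.
\end{proof}

\end{document}
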